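\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\af}{{\rm af}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
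\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Spin}{{\rm Spin}}

\begin{document}

\title[Depth zero genuine representations of tame covers]{Hecke algebras, local Shimura correspondence and local Langlands correspondence for depth zero genuine representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hecke algebras, including their $2$-cocycles, for all depth zero genuine representations of a tame Brylinski--Deligne cover of a split $p$-adic group. If the inertial parameter has connected centralizer in the dual group, they are the Hecke algebras of unipotent representations of explicit linear groups. This is a local Shimura correspondence which preserves Plancherel measures. We deduce a bijective local Langlands correspondence and a formal degree formula. They apply, for instance, to all depth zero genuine representations of the tame covers of $G_2$, $F_4$ and $E_8$ of every degree. The packets are indexed by projective representations of component groups. For a double cover of $E_8$ we exhibit a packet with two members whose component group is abelian of order eight.
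\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb{Q}_p$ with ring of integers $O_F$, uniformizer $\varpi$ and residue field $\kappa$ of order $q$. We write $G$ for the group of $F$-points of a split connected reductive group, and
$$\mu_n\hookrightarrow \ol{G}\twoheadrightarrow G$$
for the Brylinski--Deligne cover \cite{BD} attached to a pair $(D,\eta=1)$. Here $\mu_n\subset F^\times$, and the cover is tame, that is, $p\nmid n$. No other condition on $p$ or $n$ is imposed. The cover has a dual group $\ol{G}^\vee$, and $G_{Q,n}$ denotes the split linear group with the same dual group.

For linear groups, Morris \cite{Mo} showed that the Hecke algebra of a depth zero type is an affine Hecke algebra extended by a twisted group algebra. Ohara \cite{Oh} identified the affine factor with that of a unipotent type, and Mishra \cite{Mi} refined this comparison. The $2$-cocycle is harder to control, and it can be nontrivial \cite{AFO}. Unipotent representations are well understood. Their local Langlands correspondence is due to Lusztig \cite{L3} and Solleveld \cite{So}, and it satisfies the formal degree conjecture of \cite{HII} by \cite{FOS}.

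Much less is known for covers, apart from special families such as the metaplectic double cover of ${\rm Sp}_{2r}$ \cite{GS}. Savin's local Shimura correspondence \cite{Sa} identifies the genuine Iwahori--Hecke algebra of $\ol{G}$ with that of $G_{Q,n}$. Gan and Gao \cite[\S17]{GG} raised the question of the other Bernstein components. Wang \cite{Wa} treated the principal series. He matched the affine Hecke algebra parts for $\ol{G}$ and $G_{Q,n}$, and found that the full algebras can differ. At the opposite end, depth zero supercuspidal representations were constructed by Howard and Weissman \cite{HW}, and the regular ones have been arranged in $L$-packets by Le and Zhao \cite{LZ}. In this paper we treat the whole category $\RR^0(\ol{G})$ of depth zero genuine representations.

The article is organized as follows.

Section 2 fixes notation and constructs a section of the extended affine Weyl group in the cover, with an explicit cocycle.

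Section 3 reviews the Jordan decomposition for finite reductive groups. It also draws from a theorem of Sp\"ath the fact which removes the remaining part of the cocycle.

Sections 4 and 5 prove the following.

\begin{thm}[Theorems \ref{T:main}, \ref{T:Shimura} and \ref{T:LLC}]\label{T:intro}
There is a decomposition $\RR^0(\ol{G})=\prod_s\RR(\ol{G})_s$, indexed by the semisimple conjugacy classes $s$ of $\ol{G}^\vee$ which are stable under $s\mapsto s^q$.
\begin{itemize}
\item[(i)] Each $\RR(\ol{G})_s$ is a product of module categories of explicit Hecke algebras $\HH(R,\mathbf{q})\rtimes\C[C,c]$. The cocycle $c$ is inflated from a subgroup of $\pi_1(G)$. It is trivial if $\pi_1(G)$ is cyclic, or if $n=1$, or if the centralizer $H^\vee$ of $s$ in $\ol{G}^\vee$ is connected.
\item[(ii)] Let $H^\vee$ be connected. Isomorphisms of Hecke algebras give an equivalence
$$\RR(\ol{G})_s\simeq\prod_b\RR^{\rm unip}(H_b)$$
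which preserves temperedness and Plancherel measures. The $H_b$ are explicit inner forms of an unramified linear group with dual group $H^\vee$.
\item[(iii)] Assume moreover that the derived group of $G$ is simply connected. There is an explicit character $\mu$ of $\pi_1(H^\vee)$ and a bijection
$$\Irr\,\RR(\ol{G})_s\longleftrightarrow\{(\phi,\rho)\}/\text{conjugacy}.$$
Here $\phi$ is a tame $L$-parameter with inertial part $s$. The enhancement $\rho$ is an irreducible representation of $\pi_0(\wt{S}_\phi)$ on which $\pi_1(H^\vee)$ acts by $\mu$, where $\wt{S}_\phi$ is the preimage of the centralizer $S_\phi$ in the universal cover of $H^\vee$. Tempered representations correspond to bounded parameters. For semisimple $G$, square integrable representations correspond to the $\phi$ with $S_\phi$ finite, and their formal degrees are
$$\frac{\dim\rho}{|S_\phi|}\,|\gamma(0,{\rm Ad}\circ\phi,\psi)|.$$
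\end{itemize}
\end{thm}

By Steinberg's theorem, $H^\vee$ is connected for every $s$ if the derived group of $\ol{G}^\vee$ is simply connected. So (iii) classifies all irreducible depth zero genuine representations for the following simply connected groups, where the quadratic form has value $1$ on short coroots:
\begin{itemize}
\item $G_2$, $F_4$ and $E_8$ for all $n$;
\item ${\rm Sp}_{2r}$ and $E_7$ for $2\mid n$, and $E_6$ for $3\mid n$;
\item the spin groups for $4\mid n$, and $\SL_r$ for $r\mid n$.
\end{itemize}

The groups $H_b$ need not be pure inner forms, and possibly none of them is quasi-split. This obstruction to a Shimura correspondence with $G_{Q,n}$ itself is different from the one in \cite{Wa}, and it is measured exactly by $\mu$ (Corollary \ref{C:GQn}).

We do not treat positive depth. For disconnected $H^\vee$ we obtain the Hecke algebras but no parametrization by $L$-parameters. The bijection in (iii) depends on choices, as the unipotent correspondence does, and we have not compared it with that of \cite{LZ}.

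Several ideas are borrowed. The wall crossing operators of \S\ref{S:wall} follow \cite{Mo} and \cite{AFMO}. The root system $\Phi_\xi$ extends the one used in \cite{Wa}. The shape of (ii) is suggested by the endoscopy for Hecke categories of \cite{LY} and \cite{DLYZ}, although we use no sheaves. The enhancements in (iii) are modelled on Kaletha's for rigid inner forms \cite{Ka}.

\section{Preliminaries}

\subsection{Brylinski--Deligne covers}
Let $(X,\Phi,\Delta;Y,\Phi^\vee,\Delta^\vee)$ be the based root datum of $G$, with split maximal torus $T$ and Weyl group $W$. Let $Q(y)=D(y,y)$. We regard the associated bilinear form as a map $B_Q:Y\to X$, so that $B_Q(\alpha^\vee)=Q(\alpha^\vee)\alpha$. The lattices
$$X_{Q,n}=X+n^{-1}B_Q(Y),\qquad Y_{Q,n}=\{y\in Y:B_Q(y)\in nX\}$$
are dual to each other. Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The group $G_{Q,n}$ has cocharacter lattice $Y_{Q,n}$, roots $\alpha_{Q,n}=\alpha/n_\alpha$ and coroots $\alpha^\vee_{Q,n}=n_\alpha\alpha^\vee$. Thus $X_{Q,n}\otimes\C^\times$ is a maximal torus of $\ol{G}^\vee$.

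As $n\mid q-1$, the Hilbert symbol factors through the tame symbol. Hence $\ol{G}$ is a quotient of a central extension $\wt{G}$ of $G$ by $\kappa^\times$. Genuine representations of $\ol{G}$ are the smooth representations of $\wt{G}$ on which $\kappa^\times$ acts by a certain character $\varepsilon$ of order $n$. We work with $\wt G$, and use the word genuine for its subquotients as well.

Let $\D=\Z_{(p)}/\Z$. We identify $\D$ with $\varinjlim\Hom(\kappa'^\times,\C^\times)$, the limit over the finite extensions $\kappa'/\kappa$ along norms, in such a way that $\varepsilon$ corresponds to $1/n$. This amounts to the choice of a topological generator $\tau$ of the tame inertia group.

\subsection{Affine roots and parahoric subgroups}
Let $V=Y\otimes\R$ and $\Phi_\af=\{\alpha+k:\alpha\in\Phi,k\in\Z\}$. Let $A_0$ be the fundamental alcove and $\Delta_\af$ the corresponding set of simple affine roots. We have
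$$W_\ex=Y\rtimes W=W_\af\rtimes\Omega,$$
where $\Omega\simeq\pi_1(G)$ is the stabilizer of $A_0$. We write $t_y$ for the translation by $y$, and $w\mapsto\bar w$ for the projection to $\Omega$. Put $N(w)=\{a\in\Phi_\af:a>0,\ wa<0\}$.

For $E\subset V$, let $\Phi_E$ be the set of affine roots vanishing on $E$, and $W_E$ the group generated by their reflections. If $E$ is an affine subspace, a \emph{wall} of $E$ is a hyperplane of $E$ cut out by an affine root. A point of $E$ on no wall is \emph{generic}. A set of simple roots is \emph{of finite type} if its reflections generate a finite group. For $J\subset\Delta_\af$ of finite type, let $E_J$ be its zero set and let $W(J)=\{w\in W_\ex:wJ=J\}$. The stabilizer of $E_J$ in $W_\ex$ is $W_{E_J}\rtimes W(J)$.

For $x\in V$, let $G_x$ be the parahoric subgroup, $\wt{G}_x$ its preimage, and $G_x^+$ its pro-$p$ radical. Pro-$p$ subgroups of $G$ lift uniquely to $\wt{G}$, and we identify them with their lifts. This applies to $G_x^+$, to the affine root groups $U_a$ and to the maximal pro-$p$ subgroup $T^+$ of $T$. Let $\mathbf{e}_x$ be the operator of averaging over $G_x^+$. The group $G_y^+$ is the product, in any order, of $T^+$ and its root subgroups. Therefore
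\begin{equation}\label{E:idem}
\mathbf{e}_z\mathbf{e}_y\mathbf{e}_x=\mathbf{e}_z\mathbf{e}_x\quad\text{if every affine root positive at $y$ is positive at $x$ or at $z$.}
\end{equation}

By \cite[\S12]{BD}, see also \cite{We,GW}, we have $\wt{G}_x/G_x^+=\sG_x(\kappa)$. Here $\sG_x$ is a split connected reductive group, which is a central extension by $\mathbb{G}_m$ of the reductive quotient of $G_x$. The groups $\sG_x$ have a common maximal torus $\sT$, with character lattice $\wt{X}=X\oplus\Z$. The roots of $\sG_x$ are indexed by $\Phi_x$. With a suitable sign in the tame symbol, $a=\alpha+k$ gives the root $(\alpha,0)$ and the coroot $a^\vee=(\alpha^\vee,kQ(\alpha^\vee))$; compare \cite[\S4.1]{Wa}.

Let $\mathsf{N}$ be the preimage of $N_G(T)$ in $\wt G$, modulo $T^+$. It is an extension of $W_\ex$ by $\sT(\kappa)$. Conjugation on $\sT(\kappa)$ comes from the action
\begin{equation}\label{E:action}
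t_yw\cdot(\chi,m)=(w\chi+mB_Q(y),m),\qquad(\chi,m)\in\wt X.
\end{equation}
Let $\sZ_J\subset\sT(\kappa)$ be the common kernel of the roots in $J$, and $\sZ$ the common kernel of all roots. The group $W_\af$ acts trivially on $\sZ$.

\subsection{A section of the extended affine Weyl group}

\begin{lm}\label{L:section}
There are $\kappa$-linear parametrizations $e_a:\kappa\to U_a/U_{a+1}$ for $a\in\Delta_\af$, and a section $w\mapsto\dot w$ of $\mathsf{N}\to W_\ex$, with the following properties.
\begin{itemize}
\item[(i)] If $a$ and $wa$ lie in $\Delta_\af$, then $\dot we_a(u)\dot w^{-1}=e_{wa}(u)$.
\item[(ii)] There is a normalized $2$-cocycle $z:\Omega\times\Omega\to\sZ$ such that, for $w=w_1w_2$,
$$\dot w^{-1}\dot w_1\dot w_2=z(\bar w_1,\bar w_2)\prod_{a\in N(w_2)\setminus N(w)}a^\vee(-1).$$
\end{itemize}
\end{lm}

\begin{proof}
We first choose the $e_a$ so that each $\omega\in\Omega$ has a lift satisfying (i). We call such a lift pinned. This is a question about the linear group $G$.

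Suppose that $G$ is simple and adjoint, with highest root $\theta$, and let $a_0=1-\theta$. Start with the $e_a$ given by $\varpi$ and a Chevalley basis $(X_\alpha)$. Write $\omega\ne1$ as $t_yw$ with $w\in W$. Then $y$ is the minuscule fundamental coweight dual to $\omega a_0\in\Delta$. Let $n_w$ be the Tits lift of $w$. By \cite[9.3.5]{Spr}, for every unit $c$ the element $y(c\varpi^{-1})n_w$ satisfies (i) whenever $a,\omega a\in\Delta$. For one sign $c=c(\omega)$ it also satisfies (i) for $a=a_0$. In the complex Lie algebra, $y(c)n_w$ then carries $\sum_{\alpha\in\Delta}X_\alpha+X_{-\theta}$ to $\sum_{\alpha\in\Delta}X_\alpha\pm X_{-\theta}$. Distinct points of Kostant's section are not conjugate \cite{Ko}. So the sign is $+$, and the lift is pinned.

In the adjoint group, pinned lifts are unique modulo $T^+$. Hence $\omega\mapsto\omega\otimes c(\omega)$ is a homomorphism $\Omega\to\Omega\otimes\kappa^\times$. As $\Omega$ is cyclic or $(\Z/2)^2$, such a homomorphism has the form $\omega\mapsto\omega\otimes c_0$ for a single $c_0$. Replacing $e_{a_0}(u)$ by $e_{a_0}(c_0u)$ divides every $c(\omega)$ by $c_0$. After this change, the pinned lift of $\omega$ is $y(\varpi^{-1})$ times an element coming from the simply connected group. For general $G$ we make this choice on each simple factor of the adjoint group. The same expression then defines a pinned lift in $G$. We let $\dot\omega$ be any preimage in $\mathsf N$, with $\dot 1=1$, and put $z(\omega_1,\omega_2)=\dot\omega^{-1}\dot\omega_1\dot\omega_2$ for $\omega=\omega_1\omega_2$. This element fixes all the $e_a$, so it lies in $\sZ$.

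For $a\in\Delta_\af$, let $n_a\in\mathsf{N}$ be the Tits element determined by $e_a$. Then $n_a^2=a^\vee(-1)$ and $\dot\omega n_a\dot\omega^{-1}=n_{\omega a}$. The $n_a$ satisfy the braid relations, since each relation takes place in a single $\sG_x$. So we may define $\dot v$ for $v\in W_\af$ by a reduced word, and lift $v\omega$ to $\dot v\dot\omega$. For elements of $W_\af$, formula (ii) follows from $n_a^2=a^\vee(-1)$ by induction on the length of $w_1$, as in \cite[Lemma 2.1.A]{LS}. The general case follows by conjugation with the $\dot\omega$.

It remains to prove (i) for $1\neq w\in W_\af$. Choose $a_1\in\Delta_\af$ with $wa_1<0$. Write $w=w'v$, where $v\in W'=\langle s_a,s_{a_1}\rangle$ and $w'$ is minimal in $wW'$. Then $v\ne1$, and $w'a$ and $w'a_1$ are positive. As $w'(va)$ is simple, $va\in\{a,a_1\}$. This cannot happen in type $\wt A_1$, so $W'$ is finite. Now apply \cite[9.3.5]{Spr} to $v$, and induction on the length to $w'$.
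\end{proof}

\begin{lm}\label{L:signs}
Let $J\subset\Delta_\af$ be of finite type, and let $\zeta$ be a genuine character of $\sZ_J$.
\begin{itemize}
\item[(i)] There is a function $\nu$ on the stabilizer of $\zeta$ in $W(J)$, with values in the fourth roots of unity, such that for $w=w_1w_2$
$$\zeta(\dot w^{-1}\dot w_1\dot w_2)=\nu(w_1)\nu(w_2)\nu(w)^{-1}\,\zeta(z(\bar w_1,\bar w_2)).$$
\item[(ii)] Let $\Omega'\subset\Omega$ be a subgroup fixing $\zeta|_{\sZ}$. If $\Omega'$ is cyclic or lies in the image of $Y_{Q,n}$, then $\zeta\circ z$ is a coboundary on $\Omega'$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $\ww$ be a wall of $E_J$. Let $\lambda_\ww$ be the sum of the $a^\vee$ over the $a\in\Phi_\ww$ which are positive on a given side of $\ww$ in $E_J$. It is fixed by $W_{E_J}$. Hence $\lambda_\ww(-1)\in\sZ_J$, and this element does not depend on the side. Put $g(\ww)=1$ or $\sqrt{-1}$, according as $\zeta(\lambda_\ww(-1))=1$ or $-1$. The function $g$ is invariant under the stabilizer of $\zeta$.

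Let $x$ be a generic point of $E_J$ in the closure of $A_0$. For $w\in W(J)$ we have $N(w)=\{a:a(x)>0>a(w^{-1}x)\}$. Define $\nu(w)$ as the product of the $g(\ww)$ over the walls separating $x$ from $w^{-1}x$. Then $\nu(w_1)\nu(w_2)\nu(w)^{-1}$ is the product of the $g(\ww)^2$ over the walls separating $w_2^{-1}x$ from both $x$ and $w^{-1}x$. The product in Lemma \ref{L:section}(ii) is the product of the $\lambda_\ww(-1)$ over the same walls.

(ii) The cyclic case is clear. In the other case it suffices to show that $\zeta\circ z$ is symmetric on the image of $Y_{Q,n}$. Extend $\zeta|_\sZ$ to a character $\chi$ of $\sT(\kappa)$. For $y\in Y_{Q,n}$, the lifts of $y(\varpi^{-1})$ are central in $\ol{T}$. So $Y_{Q,n}$ fixes $\chi$, and its preimage in $\mathsf{N}$ is abelian modulo $\ker\chi$. Now apply (i) to $J=\emptyset$ and $\chi$.
\end{proof}

\subsection{Passage to connected centre}\label{S:regular}
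Let $\Lambda$ be the free abelian group on $\Delta_\af$. Each affine root is an integral combination of the simple roots of its own irreducible component, so $\Phi_\af\subset\Lambda$. Let $\sD$ be the split torus over $\kappa$ with character lattice $\Lambda$. It acts on $\sG_x$ by fixing $\sT$ and scaling the root group of $a$ by the character $a$. Put
$$\sG_x'=\sG_x\rtimes\sD .$$
The maximal torus $\sT\times\sD$ has character lattice $X'=\wt X\oplus\Lambda$. The roots are the $a'=((\alpha,0),a)$ for $a\in\Phi_x$, and the coroots are the $a^\vee$.

For $a\in\Delta_\af$, let $s_a$ act on $X'$ by $\chi\mapsto\chi-\langle\chi,a^\vee\rangle a'$. Each Coxeter relation holds in the Weyl group of some $\sG'_x$. We let $\Omega$ act diagonally on $\wt X\oplus\Lambda$. This defines an action of $W_\ex$ on $X'$ for which $a\mapsto a'$ and $a\mapsto a^\vee$ are equivariant. So $W_x$ acts as the Weyl group of $\sG'_x$ for every $x$. The sublattice $\Lambda$ is stable, $W_\af$ fixes it pointwise, and the action on $X'/\Lambda$ is \eqref{E:action}. A set of simple roots of $\sG_x'$ is conjugate to a subset of $\Delta_\af$, so it is part of a basis of $X'$. Thus $\sG'_x$ has connected centre.

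\section{Review of the Jordan decomposition}

\subsection{Lusztig's classification}
The unipotent characters of a connected reductive group over $\kappa$, their degrees and their Harish-Chandra series depend only on the Weyl group and its Frobenius automorphism \cite{L1}. So we may speak of the unipotent characters of a coset $\beta=bW'$, where $W'$ is a finite Weyl group and $b$ is an automorphism of its root system. If $b$ preserves a set $K$ of simple roots, we also write $(K,b)$ for $\beta$. We use the following fact \cite[\S8.2]{L1}.

\begin{itemize}
\item[(U)] Let $K\sqcup O$ be a set of simple roots of a finite root system, where $K$ is $b$-stable and $O$ is a single $b$-orbit. Let $u$ be a cuspidal unipotent character of $(K,b)$. Then the product of the longest elements for $K\sqcup O$ and for $K$ preserves $K$ and $u$. The Harish-Chandra induction of $u$ to $(K\sqcup O,b)$ has two constituents, and their degrees differ. We write $q(K,O,u)>1$ for the ratio of the degrees.
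\end{itemize}

Now let $\sL$ be a pinned split connected reductive group over $\kappa$ with connected centre. Let $X'$ be its character lattice and $W'$ its Weyl group. The stabilizer $W'_{\xi'}$ of $\xi'\in X'\otimes\D$ is generated by the reflections $s_a$ with $\langle\xi',a^\vee\rangle=0$. Put $\beta(\xi')=\{b\in W':b\xi'=q\xi'\}$. If this set is not empty, it is a coset of $W'_{\xi'}$, and it describes the centralizer $\mathsf{C}$ of a rational semisimple element in the dual group.

\begin{itemize}
\item[(J1)] The irreducible representations $\sigma$ of $\sL(\kappa)$ are in bijection with the $W'$-orbits of pairs $(\xi',u)$, where $\beta(\xi')\neq\emptyset$ and $u$ is a unipotent character of $\beta(\xi')$. A central split torus acts on $\sigma$ by the restriction of $\xi'$, and
$$\dim\sigma/|\sL(\kappa)|_{p'}=\dim u/|\mathsf{C}(\kappa)|_{p'}.$$
The bijection can be chosen to commute with pinned automorphisms, and with twists by characters of torus quotients of $\sL$, which translate $\xi'$. See \cite[4.23]{L1}, \cite[Theorem 7.1]{DM} and \cite[Theorem 3.1]{CS1}.
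\item[(J2)] $\sigma$ is cuspidal if and only if $u$ is cuspidal and $\beta(\xi')$ has the same fixed space as $W'$ in $X'\otimes\R$. See \cite[Theorem 3.2.22]{GM}.
\item[(J3)] Let $\sigma$ be a cuspidal representation, with label $(\xi',u)$, of the Levi factor of a maximal parabolic subgroup of $\sL$. If $\xi'$ has the same stabilizer in the two Weyl groups, the induced representation is irreducible. Otherwise the two centralizers are in the situation of (U), and the induced representation has two constituents, with degree ratio $q(K,O,u)$. See \cite[Theorem 8.6]{L1}, and also \cite{Oh}.
\end{itemize}

\subsection{Linearization of stabilizers}
Let $\mathsf{S}$ be split, simple and simply connected. We use the following theorem of Sp\"ath \cite[Theorem A]{Sp}; for type $A$ see \cite[Theorem 4.1]{CS2}.

\begin{itemize}
\item[(S)] The orbits of $\mathsf{S}_{\rm ad}(\kappa)$ on $\Irr\,\mathsf{S}(\kappa)$ have a set of representatives which is stable under pinned automorphisms.
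\end{itemize}

\begin{lm}\label{L:linear}
Let a group $\Pi$ act on $\sL$ by pinned automorphisms. Let $\mathcal{X}$ be a $\Pi$-stable group of characters of $(\sL/\sL_{\rm der})(\kappa)$. Let $\Gamma\subset\mathcal{X}\rtimes\Pi$ be the stabilizer of an irreducible unitary representation $\sigma$ of $\sL(\kappa)$. Then $\Gamma$ has a unitary representation $A$ on the space of $\sigma$ such that
$$\sigma(m)A_\gamma=\lambda(m)A_\gamma\,\sigma(w^{-1}(m))\qquad\text{for }\gamma=(\lambda,w)\in\Gamma,\ m\in\sL(\kappa).$$
\end{lm}

\begin{proof}
The displayed condition determines $A_\gamma$ up to a scalar, and is compatible with products. Let $\sL_{\rm sc}=\prod\mathsf{S}_i$ be the simply connected cover of $\sL_{\rm der}$. The pullback of $\sigma$ to $\sL_{\rm sc}(\kappa)$ is multiplicity free, by \cite{L2} applied to an extension of $\sL$ by a central torus which has derived group $\sL_{\rm sc}$. Its constituents form one $\sL_{\rm ad}(\kappa)$-orbit.

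Choose representatives as in (S), using the same set for isomorphic factors. Exactly one constituent $\sigma_0=\bigotimes\sigma_i$ is a product of representatives. So $\Gamma$ fixes the class of $\sigma_0$, and every $A_\gamma$ preserves its space. The stabilizer of $\sigma_0$ among the pinned automorphisms of $\sL_{\rm sc}$ is a product of wreath products of subgroups of $S_3$ with symmetric groups. Subgroups of $S_3$ have trivial Schur multiplier, and the symmetric groups can act by permuting tensor factors. Hence $\sigma_0$ extends to the semidirect product of $\sL_{\rm sc}(\kappa)$ with this stabilizer. We scale each $A_\gamma$ so that it agrees with this extension on $\sigma_0$.
\end{proof}

\section{The structure of Hecke algebras}

\subsection{Cuspidal data}
Let $\Xi\subset\wt X\otimes\D$ be the set of elements with last coordinate $1/n$. We identify it with $X\otimes\D$. By \eqref{E:action}, $W_\ex$ acts on it by
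$$t_yw\cdot\xi=w\xi+n^{-1}B_Q(y).$$
Multiplication by $q$ permutes $\Xi$ and commutes with this action. For $\xi\in\Xi$, let $W_\xi$ be the stabilizer of $\xi$ in $W_\ex$, and put
$$\Phi_\xi=\{\alpha+k\in\Phi_\af:\langle\xi,\alpha^\vee\rangle+kQ(\alpha^\vee)/n=0\},\qquad \mathcal{F}_\xi=\{b\in W_\ex:b\xi=q\xi\}.$$
Let $W^0_\xi\subset W_\xi$ be the group generated by the reflections in $\Phi_\xi$. Both $W_\xi$ and $\mathcal F_\xi$ preserve $\Phi_\xi$. We write $\Phi_{\xi,E}=\Phi_\xi\cap\Phi_E$, and $W_{\xi,E}$ for its Weyl group.

Let $s\in\ol{G}^\vee$ be the image of $\xi$ in $X_{Q,n}\otimes\D\subset X_{Q,n}\otimes\C^\times$, and let $H^\vee$ be its centralizer. Put $\Phi_H=\{\alpha_{Q,n}:\alpha^\vee_{Q,n}(s)=1\}$, and let $W_H$ be its Weyl group. Part (ii) of the next lemma extends \cite[Proposition 4.2]{Wa}.

\begin{lm}\label{L:xi}
\begin{itemize}
\item[(i)] The map $\xi\mapsto s$ identifies $\Xi/W_\ex$ with the set of conjugacy classes of $\ol{G}^\vee$ of finite order prime to $p$. The group $W_\xi$ is an extension of ${\rm Stab}_W(s)$ by $Y_{Q,n}$.
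\item[(ii)] There is $v\in V$ with $\Phi_\xi=\{\alpha-\alpha(v)+kn_\alpha:\alpha_{Q,n}\in\Phi_H,\ k\in\Z\}$.
\item[(iii)] If $H^\vee$ is connected, then $W_\xi=Y_{Q,n}W_\xi^0$.
\end{itemize}
\end{lm}

\begin{proof}
The map $X\otimes\D\to X_{Q,n}\otimes\D$ is onto with kernel $X_{Q,n}/X$. Its fibres are therefore the $Y$-orbits, and this gives (i).

A root $\alpha$ is the gradient of an element of $\Phi_\xi$ if and only if $n_\alpha\langle\xi,\alpha^\vee\rangle=0$. The constant terms then form a coset of $n_\alpha\Z$. For each simple root of $\Phi_H$ choose an element of $\Phi_\xi$ in its direction, and let $v$ be a common zero of these. The stabilizer of $v$ in $W_\xi^0$ maps onto $W_H$, and (ii) follows. If $H^\vee$ is connected, then ${\rm Stab}_W(s)=W_H$, which gives (iii).
\end{proof}

\begin{dfn}
A \emph{cuspidal datum} $\dd=(\xi,E,\beta,u)$ consists of
\begin{itemize}
\item an element $\xi\in\Xi$ and a nonempty affine subspace $E\subset V$;
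\item a coset $\beta$ of $W_{\xi,E}$, contained in $\mathcal{F}_\xi\cap W_\af$, whose set of common fixed points in $V$ is $E$;
\item a cuspidal unipotent character $u$ of $\beta$.
\end{itemize}
We put $\Gamma={\rm Stab}_{W_\ex}(\dd)/W_{\xi,E}$. A wall of $E$ is \emph{relevant} if it is cut out by an element of $\Phi_\xi$. The components of the complement of the relevant walls in $E$ are called \emph{chambers}.
\end{dfn}

The pointwise fixer of $E$ in $W_\af$ is $W_E$, and it contains $\beta$. So $E$ is the fixed set of $W_E$, and hence is conjugate to some $E_J$.

We shall read the set of cuspidal data in two ways. Fixing $\xi$ first gives unipotent types of linear groups, and fixing $E$ first gives genuine types.

Fix $\xi$ and an alcove $A_\xi$ of $\Phi_\xi$, with simple roots $\Delta_\xi$. Then $W_\xi=W^0_\xi\rtimes\Omega_\xi$, where $\Omega_\xi$ is the stabilizer of $A_\xi$. Put
$$B_\xi=\{b\in\mathcal{F}_\xi\cap W_\af:\ bA_\xi=A_\xi,\ b\text{ has finite order}\}.$$
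Consider the triples $(b,K,u)$, where $b\in B_\xi$, where $K\subset\Delta_\xi$ is $b$-stable and of finite type, and where $u$ is a cuspidal unipotent character of $(K,b)$. Given a triple, let $E$ be the set of $b$-fixed points in the zero set of $K$. Averaging over $\langle b\rangle$ shows that $E$ meets the open face of $A_\xi$ of type $K$. So $K$ is a basis of $\Phi_{\xi,E}$, and $(\xi,E,bW_{\xi,E},u)$ is a cuspidal datum. The intersection of $E$ with this face is a chamber, which we call the base chamber.

\begin{lm}\label{L:comb}
This construction gives a bijection from the $\Omega_\xi$-orbits of triples to the $W_\xi$-orbits of cuspidal data with first entry $\xi$. Moreover $\Gamma=R\rtimes C$, where $C$ is the stabilizer of $(b,K,u)$ in $\Omega_\xi$. The group $R$ acts faithfully on $E$ and simply transitively on the chambers. It is generated by reflections $r_\ww$ in the relevant walls $\ww$, and $r_\ww$ is represented in $W_{\xi,\ww}$.
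\end{lm}

\begin{proof}
Let $(\xi,E,\beta,u)$ be any datum and $\ww$ a relevant wall. Choose a basis $K$ of $\Phi_{\xi,E}$, and let $b\in\beta$ preserve it. A side of $\ww$ in $E$ extends $K$ to a $b$-stable basis $K\sqcup O$ of $\Phi_{\xi,\ww}$. The number of $b$-orbits in $O$ is the codimension of $\ww$ in $E$, which is one. The product of longest elements in (U) commutes with $b$, so it stabilizes the datum. It fixes $\ww$ and exchanges its two sides. Its image $r_\ww$ is the only nontrivial element of $\Gamma$ represented in $W_{\xi,\ww}$.

Hence the group $R$ generated by the $r_\ww$ is normal in $\Gamma$. It is transitive on the chambers. An element of $W_\xi^0$ which preserves a chamber preserves the facet of $\Phi_\xi$ containing it, and so lies in $W_{\xi,E}$. Thus $R$ is simply transitive on the chambers, and faithful on $E$.

A chamber together with the basis $K$ determines an alcove of $\Phi_\xi$, and $b$ preserves this alcove. Moving it to $A_\xi$ by an element of $W_\xi^0$ produces a triple. The stabilizer of the datum is transitive on the choices of chamber and basis. So the triple is well defined up to $\Omega_\xi$. Finally, for the datum of a triple, the stabilizer of the base chamber and of $K$ is $C$.
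\end{proof}

In particular $R$ is a Coxeter group, generated by the reflections in the walls of the base chamber. These correspond to the $b$-orbits $O\subset\Delta_\xi\setminus K$ for which $K\sqcup O$ is of finite type. For such a reflection $r$ we put $q_r=q(K,O,u)$. We write $\HH(R,\mathbf q)$ for the Iwahori--Hecke algebra with these parameters. For $\gamma\in\Gamma$, let $l(\gamma)$ be the number of relevant walls between the base chamber and its image under $\gamma$.

\subsection{Construction of types}
Now let $E=E_J$. The subgroup generated by the preimage of the maximal compact subgroup of $T$ and by the $U_a$, $a\in\Phi_E$, maps onto $\wt G_x/G_x^+$ for every generic $x\in E$, with kernel independent of $x$. In this way we identify all these $\sG_x$ with one group $\sM$. It is pinned by the $e_a$, $a\in J$. For generic $x,y\in E$ we have $G_y^+\cap\wt G_x\subset G_x^+$.

Put $\sM'=\sM\rtimes\sD$. An element $w\in W(J)$ acts on the based root datum of $\sM'$ by \S\ref{S:regular}, so it acts on $\sM'$ by a pinned automorphism. By Lemma \ref{L:section}(i), this automorphism extends conjugation by $\dot w$ on $\sM(\kappa)$. If moreover $w\in W_\ww$ for a wall $\ww$, it is conjugation by $\dot w$ in $\sG'_h$, where $h$ is a generic point of $\ww$. Let $\mathcal X\subset\Lambda\otimes\D$ be the kernel of $q-1$. This is the character group of $\sD(\kappa)=\sM'(\kappa)/\sM(\kappa)$.

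\begin{lm}\label{L:labels}
The orbits of $\mathcal X\rtimes W(J)$ on the irreducible genuine cuspidal representations $\sigma$ of $\sM'(\kappa)$ are in bijection with the orbits of $W_E\rtimes W(J)$ on the cuspidal data $\dd$ with second entry $E$. For corresponding representatives there is an isomorphism
$$\Gamma\xrightarrow{\ \sim\ }{\rm Stab}_{\mathcal X\rtimes W(J)}(\sigma),\qquad\gamma\mapsto(\lambda_\gamma,w_\gamma),$$
such that $w_\gamma\in\gamma W_E$, and $\lambda_\gamma$ is trivial for $\gamma=r_\ww$.
\end{lm}

\begin{proof}
Let $\mathcal Y$ be the set of labels $(\xi',u)$ of genuine cuspidal representations of $\sM'(\kappa)$. The group $(\mathcal X\times W_E)\rtimes W(J)$ acts on $\mathcal Y$. By (J1), $\mathcal Y/W_E$ is equivariantly identified with the set of all $\sigma$.

If $(\xi',u)\in\mathcal Y$, then the image $\xi$ of $\xi'$ in $\wt X\otimes\D$ lies in $\Xi$, and the stabilizer of $\xi'$ in $W_E$ is $W_{\xi,E}$. By (J2), $(\xi,E,\beta(\xi'),u)$ is a cuspidal datum.

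Conversely, take a datum, an element $b\in\beta$ and any lift $\xi'$ of $\xi$. Then $b\xi'-q\xi'\in\Lambda\otimes\D$. Adding $\lambda\in\Lambda\otimes\D$ to $\xi'$ changes this element by $(1-q)\lambda$. As $\D$ is divisible, the lifts with $b\xi'=q\xi'$ form a torsor under $\mathcal X$. So $\mathcal X$ acts freely on $\mathcal Y$, and $\mathcal Y/\mathcal X$ is the set of data.

This gives the bijection. The stabilizer of a point of $\mathcal Y$ maps isomorphically onto the stabilizer of its datum. It also maps onto the stabilizer of its representation, with kernel $W_{\xi,E}$. The last assertion holds because $W_{\xi,\ww}$ fixes $\xi'$.
\end{proof}

In each $W_\ex$-orbit of cuspidal data choose $\dd$ with $E=E_J$, and take $\sigma$ as in the lemma. For generic $x\in E$ put
$$\PP_x={\rm ind}_{\wt G_x}^{\wt G}\big(\sigma|_{\sM(\kappa)}\big).$$
It consists of the compactly supported functions with $f(kg)=\sigma(k)f(g)$ for $k\in\wt G_x$. Note that $\sigma|_{\sM(\kappa)}$ is multiplicity free but may be reducible. It is essential to keep its constituents together.

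We recall the consequence of Mackey's formula that we need. For cuspidal representations $\sigma_1$ of $\sG_x(\kappa)$ and $\sigma_2$ of $\sG_y(\kappa)$, with $x,y\in V$ arbitrary,
\begin{equation}\label{E:Mackey}
\Hom_{\wt G}({\rm ind}\,\sigma_1,{\rm ind}\,\sigma_2)=\bigoplus_{\substack{w\in W_y\backslash W_\ex/W_x\\ w\Phi_x=\Phi_y}}\Hom_{\sG_y(\kappa)}({}^{\dot w}\sigma_1,\sigma_2).
\end{equation}
Indeed, the image of $G_y^+\cap\wt G_{wx}$ in $\sG_{wx}(\kappa)$ is the unipotent radical of a parabolic subgroup, which is proper unless $\Phi_{wx}\subset\Phi_y$. The same holds with $y$ and $wx$ exchanged. So the other double cosets contribute nothing, by cuspidality.

\subsection{Intertwining operators}\label{S:wall}
For generic $x,y\in E$, let $d(x,y)$ be the number of affine roots $a$ with $a(x)>0>a(y)$. Define
$$\Theta_{y,x}:\PP_x\to\PP_y,\qquad(\Theta_{y,x}f)(g)=q^{d(x,y)/2}\int_{G_y^+}f(kg)\,dk,$$
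where $G_y^+$ has mass one. For the $L^2$ inner products, $\Theta_{y,x}^*=\Theta_{x,y}$.

Suppose that $x$ and $y$ lie on opposite sides of a wall $\ww$, close to a generic point $h$ of $\ww$. They define opposite maximal parabolic subgroups $\sM'\mathsf U_x$ and $\sM'\mathsf U_y$ of $\sG'_h$, and $|\mathsf U_x(\kappa)|=q^{d(x,y)}$. Let $I_x$ be the Harish-Chandra induction of $\sigma$ to $\sG_h'(\kappa)$ along $\sM'\mathsf U_x$. Then $\PP_x$ is induced from the restriction of $I_x$ to $\sG_h(\kappa)$. The operator $\Theta_{y,x}$ is induced from a $\sG'_h(\kappa)$-map $I_x\to I_y$, given by a multiple of the sum over $\mathsf U_y(\kappa)$. Since $\mathsf U_y\cap\sM'\mathsf U_x=1$, we have
\begin{equation}\label{E:diag}
(\Theta_{x,y}\Theta_{y,x}f)(1)=f(1)\qquad\text{for }f\text{ supported on }\wt G_x.
\end{equation}

\begin{lm}\label{L:theta}
If no relevant wall separates $y$ from both $x$ and $z$, then $\Theta_{z,y}\Theta_{y,x}=\Theta_{z,x}$.
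\end{lm}

\begin{proof}
If no wall at all separates $y$ from both, this is \eqref{E:idem}. Next let $y,y'$ be adjacent across an irrelevant wall. Then $I_y$ is irreducible by (J3), so $\Theta_{y,y'}\Theta_{y',y}=1$ by \eqref{E:diag}.

In general, move $y$ and $z$ within their facets so that the segment between them meets the walls one at a time. Take points $y=y_0,\dots,y_m=z$ on it, one in each successive facet. It suffices to prove $\Theta_{y_{i+1},y_i}\Theta_{y_i,x}=\Theta_{y_{i+1},x}$. If the wall between $y_i$ and $y_{i+1}$ does not separate $y_i$ from $x$, the first case applies. Otherwise this wall separates $y$ from $x$ and $z$, so it is irrelevant. Then $\Theta_{y_i,x}=\Theta_{y_i,y_{i+1}}\Theta_{y_{i+1},x}$, and the second case applies.
\end{proof}

Let $\zeta$ be the character by which the central subgroup $\sZ_J$ acts on $\sigma$. It is fixed by every $w_\gamma$. Take $\nu$ from Lemma \ref{L:signs}, and take the representation $A$ of $\Gamma$ from Lemmas \ref{L:linear} and \ref{L:labels}. For $\gamma\in\Gamma$ define the unitary operator
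$$L_\gamma:\PP_x\to\PP_{\gamma x},\qquad(L_\gamma f)(g)=\nu(w_\gamma)A_\gamma f(\dot w_\gamma^{-1}g).$$
By construction and Lemma \ref{L:signs}(i),
\begin{equation}\label{E:L}
L_\gamma\Theta_{y,x}=\Theta_{\gamma y,\gamma x}L_\gamma,\qquad L_{\gamma_1}L_{\gamma_2}=c(\gamma_1,\gamma_2)L_{\gamma_1\gamma_2},
\end{equation}
where
$$c(\gamma_1,\gamma_2)=\zeta(z(\bar\gamma_1,\bar\gamma_2))^{-1}.$$
This cocycle equals $1$ when either argument lies in $R$.

\subsection{The Hecke algebras}
Fix a generic point $x$ of the base chamber and put $\HH_\dd=\End_{\wt G}(\PP_x)$. This is the Hecke algebra of the pair $(\wt G_x,\sigma|_{\sM(\kappa)})$. It has an involution $*$, given by adjoints. For $T\in\HH_\dd$, let ${\rm tr}(T)$ be ${\rm vol}(G_x)^{-1}$ times the trace of the compression of $T$ to the functions supported on $\wt G_x$.

By definition, $\RR^0(\ol G)$ consists of the genuine representations generated by their $G_y^+$-fixed vectors, $y\in V$. Let $\RR_\dd$ be the full subcategory of quotients of sums of copies of $\PP_x$.

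\begin{thm}\label{T:main}
\begin{itemize}
\item[(i)] We have $\RR^0(\ol G)=\prod\RR_\dd$, the product over the $W_\ex$-orbits of cuspidal data. The category $\RR_\dd$ is equivalent to that of right $\HH_\dd$-modules.
\item[(ii)] The algebra $\HH_\dd$ has a basis $(T_\gamma)_{\gamma\in\Gamma}$ such that
\begin{align*}
T_{\gamma_1}T_{\gamma_2}&=c(\gamma_1,\gamma_2)T_{\gamma_1\gamma_2}&&\text{if }l(\gamma_1\gamma_2)=l(\gamma_1)+l(\gamma_2),\\
T_r^2&=1+(q_r^{1/2}-q_r^{-1/2})T_r&&\text{for the simple reflections $r$ of $R$.}
\end{align*}
Thus $\HH_\dd\simeq\HH(R,\mathbf q)\rtimes\C[C,c]$. The $T_r$ are self-adjoint, the $T_\gamma$ with $\gamma\in C$ are unitary, and ${\rm tr}(T_\gamma)=0$ for $\gamma\neq1$.
\item[(iii)] We may replace $c$ by $1$ if the image of $\Gamma$ in $\Omega$ is cyclic or lies in the image of $Y_{Q,n}$. This is the case if $\pi_1(G)$ is cyclic, or $n=1$, or $H^\vee$ is connected.
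\end{itemize}
\end{thm}

\begin{proof}
(ii) Put $T_\gamma=\Theta_{x,\gamma x}L_\gamma$. By \eqref{E:Mackey}, $\HH_\dd$ is the sum over $w\in W(J)$ of the spaces
$$\Hom_{\sM(\kappa)}({}^w\sigma,\sigma)=\bigoplus_{\lambda\in\mathcal X}\Hom_{\sM'(\kappa)}(\lambda\otimes{}^w\sigma,\sigma).$$
By Lemma \ref{L:labels}, this space has as a basis the $A_\gamma$ with $w_\gamma=w$. The operator $T_\gamma$ is supported on the double coset of $\dot w_\gamma$. Its value at $\dot w_\gamma$ is a nonzero multiple of $A_\gamma$, because $G_x^+\cap\wt G_{\gamma x}\subset G_{\gamma x}^+$. So the $T_\gamma$ form a basis.

The first relation follows from \eqref{E:L} and Lemma \ref{L:theta}, and so do the statements on adjoints. Clearly ${\rm tr}(T_\gamma)=0$ if $w_\gamma\ne1$. If $w_\gamma=1$ and $\lambda_\gamma$ is nontrivial, then conjugation by $\sigma(m)$ multiplies $A_\gamma$ by $\lambda_\gamma(m)$. So $A_\gamma$ has trace zero.

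Let $r=r_\ww$ be a simple reflection. If $x'$ is another generic point of the base chamber, then $\Theta_{x',x}$ is an isomorphism which respects the operators $T_\gamma$, by Lemma \ref{L:theta}. So we may assume that $x$ is close to a generic point $h$ of $\ww$. We have $w_r\in W_\ww$, and $\lambda_r$ is trivial. Hence the formula for $L_r$ defines a $\sG_h'(\kappa)$-map $I_x\to I_{rx}$, and $T_r$ is induced from a $\sG'_h(\kappa)$-endomorphism of $I_x$.

By (J3), $I_x$ has two constituents, with degree ratio $q_r$. So its endomorphism algebra has basis $1,T_r$. We have $T_r^2=\Theta_{x,rx}\Theta_{rx,x}$, so \eqref{E:diag} gives $T_r^2\in1+\C T_r$. The eigenvalues of $T_r$ on the two constituents therefore have the form $t$ and $-t^{-1}$. The trace of $T_r$ on $I_x$ is zero, since $T_r$ is supported outside the parabolic subgroup. This forces $t^2=q_r^{\pm1}$, so
$$T_r^2=1+\epsilon_r(q_r^{1/2}-q_r^{-1/2})T_r,\qquad\epsilon_r=\pm1.$$
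If two simple reflections $r,r'$ are conjugate under $C$, or if $rr'$ has odd order, then $T_r$ and $T_{r'}$ are conjugate by the first relation. As $q_r>1$, it follows that $\epsilon_r=\epsilon_{r'}$. So $\epsilon$ extends to a character of $\Gamma$ which is trivial on $C$. Replacing $T_\gamma$ by $\epsilon(\gamma)T_\gamma$ proves (ii).

(iii) This follows from Lemma \ref{L:signs}(ii) and Lemma \ref{L:xi}(iii), on rescaling the $T_\gamma$ by a unitary function of $\bar\gamma$.

(i) On any smooth representation $\pi$ of $\wt G$, consider the operators $\mathbf e_y$ for the vertices $y$ of the building. They commute for adjacent vertices, and they satisfy \eqref{E:idem} in every apartment. So they form a consistent system of idempotents in the sense of \cite{MS}. By \cite[Theorem 2.4]{MS}, the associated chain complex is a resolution of $\sum_y\mathbf e_y\pi$. Its terms are exact in $\pi$, so $\pi\mapsto\sum_y\mathbf e_y\pi$ is exact. Hence $\RR^0(\ol G)$ is closed under subquotients.

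By Harish-Chandra theory, $\RR^0(\ol G)$ is generated by the representations compactly induced from irreducible genuine cuspidal representations of the groups $\sG_y(\kappa)$. By Lemma \ref{L:labels}, each of these is a summand of some $\PP_y$, for one of the chosen data and a generic $y\in E$. We have $\PP_y\simeq\PP_x$, by the operators $L_\gamma$, Lemma \ref{L:theta} and the transitivity of $R$ on chambers.

So the $\PP_x$ form a family of finitely generated projective generators. Two irreducible representations of $\sM'(\kappa)$ have a common constituent on $\sM(\kappa)$ only if they lie in one $\mathcal X$-orbit. Hence \eqref{E:Mackey} and Lemma \ref{L:labels} show that there are no nonzero maps between the generators of different orbits of data. This proves (i).
\end{proof}

We define $\RR(\ol G)_s$ as the product of the $\RR_\dd$ whose first entry maps to the class of $s$. It is zero unless $s$ is conjugate to $s^q$.

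\begin{rmk}
The Hecke algebra of a single constituent of $\sigma|_{\sM(\kappa)}$ is the corner of $\HH_\dd$ cut out by a character of the finite abelian group $\{\gamma:w_\gamma=1\}$. This corner is the algebra considered in \cite{Mo}. Part (iii) does not assert that its own cocycle is trivial.
\end{rmk}

\section{Local Shimura correspondence and local Langlands correspondence}

Fix $\xi$ and $s$ as above, with $s$ conjugate to $s^q$. We assume that $H^\vee$ is connected, except in Corollary \ref{C:GQn}(ii).

\subsection{The groups $H_b$}
Choose $v$ as in Lemma \ref{L:xi}(ii), and let $A_\xi$ be the dominant alcove at $v$. Let $w\in W$ be the unique element with $ws=s^q$ which preserves the positive roots of $\Phi_H$. Let $H$ be the unramified group over $F$ with root datum $(X_{Q,n},\Phi_H,Y_{Q,n},\Phi_H^\vee)$ and Frobenius automorphism $w$. Its dual group is $H^\vee$. Put
$$P_H=\{y\in V:\langle\Phi_H,y\rangle\subset\Z\},\qquad L_H=\Z\Phi_H^\vee+(1-w)Y_{Q,n}.$$
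The set $\mathcal F_\xi$ is a coset of $W_\xi$. It permutes the set $v+P_H$ of special points of $\Phi_\xi$, and $W_\xi v=v+Y_{Q,n}$. So the class
\begin{equation}\label{E:mu}
\mu=bv-v\in P_H/Y_{Q,n},\qquad b\in\mathcal F_\xi,
\end{equation}
does not depend on $b$. A different choice of $v$ changes it by an arbitrary element of $(1-w)P_H$.

Take $v$ as the origin of $V$. Then $W_\xi=Y_{Q,n}\rtimes W_H$ is the extended affine Weyl group of $H$ over the maximal unramified extension of $F$. The hyperplanes of $\Phi_\xi$ are the affine root hyperplanes of $H$, and $\mathcal F_\xi=t_\mu W_\xi w$.

Thus $b\in B_\xi$ has the form $t_yw'w$, with $y\in\mu+Y_{Q,n}$ and $w'\in W_H$. Here $t_yw'$ preserves $A_\xi$, so it defines an element of length zero for the adjoint group of $H$. We let $H_b$ be the group of $F$-points of the inner twist of $H$ by this element. Its Kottwitz invariant is the class of $y$. Its Frobenius acts by $b$ on $\Delta_\xi$ and on $W_\xi$.

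\begin{lm}\label{L:B}
If the derived group of $G$ is simply connected, then $b\mapsto y$ is a bijection from the $\Omega_\xi$-conjugacy classes in $B_\xi$ to the finite set
$$\mathcal B=\big((\mu+Y_{Q,n})\cap\R L_H\big)/L_H.$$
\end{lm}

\begin{proof}
The elements of $\mathcal F_\xi$ which preserve $A_\xi$ are indexed by $W_\xi^0\backslash\mathcal F_\xi=(\mu+Y_{Q,n})/\Z\Phi_H^\vee$. Conjugation by $y'\in\Omega_\xi=Y_{Q,n}/\Z\Phi^\vee_H$ adds $(1-w)y'$. Such an element fixes the barycentre of the bounded factor of $A_\xi$. So it has finite order if and only if it has a fixed point on $V/\R\Phi_H^\vee$, that is, if and only if $y\in\R L_H$. Finally $\Omega$ is torsion free, so all elements of finite order lie in $W_\af$.
\end{proof}

\subsection{Local Shimura correspondence}
Let $\psi$ be a character of $F$ which is trivial on $\varpi O_F$ and nontrivial on $O_F$. On $G$ and $H_b$ we use the Haar measures attached to $\psi$ in \cite{HII}. A parahoric subgroup with reductive quotient $\sL$ then has volume
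$$q^{-\dim\sL/2}|\sL(\kappa)|=q^{-\dim V/2}|\sL(\kappa)|_{p'}.$$
The group $\mu_n$ is given mass one. Let $\RR^{\rm unip}(H_b)$ be the category of unipotent representations of $H_b$.

\begin{thm}\label{T:Shimura}
Let $\dd$ correspond to the triple $(b,K,u)$, and let $P_K\subset H_b$ be the standard parahoric subgroup of type $K$. There is an isomorphism
$$\HH_\dd\simeq\End_{H_b}({\rm ind}_{P_K}^{H_b}u)$$
which preserves $*$ and ${\rm tr}$. These isomorphisms give an equivalence
$$\RR(\ol G)_s\simeq\prod_{b\in B_\xi/\Omega_\xi}\RR^{\rm unip}(H_b),$$
where $b$ runs over $\Omega_\xi$-conjugacy classes. On irreducible representations it preserves temperedness and the Plancherel measure.
\end{thm}

\begin{proof}
We recall the description of $\RR^{\rm unip}(H_b)$ from \cite[\S1]{L3} and \cite[\S3]{So}. It is the product of the module categories of the algebras $\End({\rm ind}_{P_K}^{H_b}u)$. The product runs over the pairs $(K,u)$ modulo the group of Frobenius-fixed elements of length zero, which is the centralizer of $b$ in $\Omega_\xi$. The algebra of $(K,u)$ is $\HH(R,\mathbf q)\rtimes\C[C]$, with $R$, $\mathbf q$ and $C$ as in \S4.1. Its standard basis elements are supported on distinct double cosets. After a rescaling by a character of $C$, the involution and the trace are therefore as in Theorem \ref{T:main}(ii).

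The isomorphism and the equivalence now follow from Theorem \ref{T:main} and Lemma \ref{L:comb}. It remains to compare ${\rm tr}(1)$. Let $\mathsf C$ be the centralizer attached to $\sigma$ in (J1). The orders of $\sM'(\kappa)$ and $\mathsf C(\kappa)$ are those of the reductive quotients of $G_x$ and $P_K$, each multiplied by $(q-1)^{1+|\Delta_\af|}$. So (J1) gives
$$\dim\sigma/{\rm vol}(G_x)=\dim u/{\rm vol}(P_K).$$
Both algebras are cut out of the convolution algebra of the group by a self-adjoint idempotent. In this situation the tempered representations not killed by the idempotent, and their Plancherel measure, are determined by the algebra with its involution and trace \cite{BHK}.
\end{proof}

All of this applies to $G_{Q,n}$, regarded as a cover of degree one. So we can say when $G_{Q,n}$ itself is the right partner for $\ol G$.

\begin{cor}\label{C:GQn}
\begin{itemize}
\item[(i)] Suppose that $G$ and $G_{Q,n}$ have simply connected derived groups, and that $H^\vee$ is connected. Then $\RR(\ol G)_s$ and $\RR(G_{Q,n})_s$ are equivalent if and only if $\mu\in Y_{Q,n}+(1-w)P_H$.
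\item[(ii)] Suppose only that $n$ is prime to $|W|$. Then every nonzero $\RR(\ol G)_s$ is equivalent to $\RR(G_{Q,n})_s$, through isomorphisms of Hecke algebras.
\end{itemize}
\end{cor}

\begin{proof}
(i) For $G_{Q,n}$ we have $\mu=0$. If the condition holds, we can choose $v$ so that $\mu=0$ for $\ol G$ as well, and we apply Lemma \ref{L:B} and Theorem \ref{T:Shimura}. Suppose that it fails. If $H_b$ were quasi-split, then $y\in\R L_H$ would lie in $\Z\Phi_H^\vee+(1-w)P_H$. So no $H_b$ is quasi-split, and each has smaller split rank than $H$. The split rank is the Krull dimension of the centre of $\RR^{\rm unip}(H_b)$. Since $H$ itself occurs for $G_{Q,n}$, the categories are not equivalent.

(ii) Let $b\in B_\xi$. The group $\langle W_\xi,b\rangle/Y_{Q,n}$ is finite of order prime to $n$. It acts by affine maps on $Y/Y_{Q,n}$, which is killed by $n$, so it has a fixed point. After translating $\xi$ we may assume that this point is $0$. Then $W_\xi$ and $\mathcal F_\xi$ lie in $Y_{Q,n}\rtimes W$. By Lemma \ref{L:xi}(i), they equal the corresponding sets for $G_{Q,n}$ and $s$.

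If $\alpha+k\in\Phi_\xi$, then $k\alpha^\vee\in Y_{Q,n}$. So $n\mid2kQ(\alpha^\vee)$, and $n_\alpha\mid k$ because $n$ is odd. Thus the two hyperplane arrangements agree. The quotient of $\Z\Phi^\vee\cap Y_{Q,n}$ by the coroot lattice of $G_{Q,n}$ is killed by $n$ and by $|W|$, so it is trivial. Thus the two sets $B_\xi$ agree. Now apply Lemma \ref{L:comb} and Theorem \ref{T:main}.
\end{proof}

\subsection{Local Langlands correspondence}
Since $\eta=1$, the $L$-group of $\ol G$ is isomorphic to $\ol G^\vee\times W_F$ \cite{GG}. So we regard $L$-parameters as homomorphisms $\phi:W_F\times\SL_2(\C)\to\ol G^\vee$. We say that $\phi$ has \emph{inertial part} $s$ if it is trivial on wild inertia and $\phi(\tau)=s$. Its centralizer $S_\phi$ then lies in $H^\vee$.

Let $\wt H^\vee=H^\vee_{\rm sc}\times\mathfrak z$ be the universal cover of the Lie group $H^\vee$, where $\mathfrak z$ is the centre of its Lie algebra. The kernel of the covering is $\pi_1(H^\vee)=X_{Q,n}/\Z\Phi_H$. We regard $\mu$ as the character $\chi\mapsto e^{2\pi i\langle\chi,\mu\rangle}$ of this kernel. Let $\wt S_\phi\subset\wt H^\vee$ be the preimage of $S_\phi$. Let $\Irr_\mu(S_\phi)$ be the set of irreducible representations of $\pi_0(\wt S_\phi)$ on which $\pi_1(H^\vee)$ acts by $\mu$. They are projective representations of $\pi_0(S_\phi)$. This set can be empty, but not when $S_\phi$ is finite.

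\begin{thm}\label{T:LLC}
Let the derived group of $G$ be simply connected, and let $H^\vee$ be connected. There is a bijection $\pi\mapsto(\phi,\rho)$ from $\Irr\,\RR(\ol G)_s$ to the $H^\vee$-conjugacy classes of pairs, where $\phi$ has inertial part $s$ and $\rho\in\Irr_\mu(S_\phi)$. The representation $\pi$ is tempered if and only if $\phi(W_F)$ is bounded. If $G$ is semisimple, then $\pi$ is square integrable if and only if $S_\phi$ is finite. In that case
$$\deg(\pi)=\frac{\dim\rho}{|S_\phi|}\,|\gamma(0,{\rm Ad}\circ\phi,\psi)|.$$
\end{thm}

\begin{proof}
Choose a representative $n_w\in\ol G^\vee$ of $w$ which has finite order and preserves a pinning of $H^\vee$. If $\phi$ has inertial part $s$, then $\phi(\SL_2(\C))\subset H^\vee$, and $\phi({\rm Fr})=hn_w$ with $h\in H^\vee$. Setting $\phi_H({\rm Fr})=h\rtimes{\rm Fr}$ gives an $H^\vee$-equivariant bijection $\phi\mapsto\phi_H$ onto the unramified parameters of $H$. It preserves centralizers and boundedness.

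We recall the unipotent correspondence. Let $S^{\rm sc}_\phi\subset H^\vee_{\rm sc}$ be the preimage of the image of $S_\phi$ in $H^\vee_{\rm ad}$. Fix an extension to $Z(H^\vee_{\rm sc})$ of the Kottwitz character of $H_b$. By \cite{So}, the irreducible unipotent representations of $H_b$ are in bijection with the classes of pairs $(\phi_H,\rho')$. Here $\phi_H$ is unramified, and $\rho'$ is an irreducible representation of $\pi_0(S_\phi^{\rm sc})$ on which $Z(H^\vee_{\rm sc})$ acts by this extension. Tempered representations correspond to bounded parameters, and essentially square integrable ones to discrete parameters. If the centre of $H_b$ is compact, then by \cite{FOS} the formal degrees are
\begin{equation}\label{E:FOS}
\frac{\dim\rho'}{|S_\phi|}\,|\gamma(0,{\rm Ad}\circ\phi_H,\psi)|.
\end{equation}

Let $\wt Z\subset\wt H^\vee$ be the preimage of $Z(H^\vee)^w$. It equals $\wt S_\phi\cap Z(\wt H^\vee)$. In exponential coordinates,
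$$\wt Z=\{\chi\in X\otimes\C:\langle\chi,L_H\rangle\subset\Z\}/\Z\Phi_H .$$
Each $y\in P_H$ defines a character $\zeta_y(\chi)=e^{2\pi i\langle\chi,y\rangle}$ of $Z(\wt H^\vee)$. The unitary characters of $\pi_0(\wt Z)$ are the $\zeta_y$ with $y\in(P_H\cap\R L_H)/L_H$. The image of $\pi_1(H^\vee)$ in $\pi_0(\wt Z)$ has finite index. So the characters of $\pi_0(\wt Z)$ which extend $\mu$ are unitary, and they are indexed by the set $\mathcal B$ of Lemma \ref{L:B}. Hence $\Irr_\mu(S_\phi)$ is partitioned by $\mathcal B$, according to the action of $\wt Z$.

Let $b\in B_\xi$ correspond to $y$. Then $\zeta_y$ on $Z(H^\vee_{\rm sc})$ extends the Kottwitz character of $H_b$. We have
$$\wt S_\phi\cdot Z(\wt H^\vee)=S_\phi^{\rm sc}\times\mathfrak z.$$
So extension by $\zeta_y$, followed by restriction, is a bijection $\rho\mapsto\rho'$. It goes from the irreducible representations of $\wt S_\phi$ on which $\wt Z$ acts by $\zeta_y$ to those of $S_\phi^{\rm sc}$ on which $Z(H^\vee_{\rm sc})$ acts by $\zeta_y$. It preserves dimensions. The identity component of $\wt S_\phi$ is $(S_\phi^{\rm sc})^\circ\times\mathfrak z^w$, and $\zeta_y$ is trivial on $\mathfrak z^w$. So $\rho$ factors through the component group if and only if $\rho'$ does.

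Thus the classes of pairs $(\phi,\rho)$ index the disjoint union of the sets $\Irr\,\RR^{\rm unip}(H_b)$ over $b\in B_\xi/\Omega_\xi$. Theorem \ref{T:Shimura} now gives the bijection and the statement on temperedness.

Let $G$ be semisimple. Square integrable representations are the atoms of the Plancherel measure, and their masses are the formal degrees. The Plancherel measure of $H_b$ has atoms only if the centre of $H_b$ is compact, that is, if $Z(H^\vee)^w$ is finite. So $\pi$ is square integrable exactly when $S_\phi$ is finite, and its formal degree is then \eqref{E:FOS}. The representation ${\rm Lie}(\ol G^\vee)/{\rm Lie}(H^\vee)$ of $W_F$ is bounded and tame, and has no inertia invariants. So its $L$-factor is $1$ and its Artin conductor equals its dimension. For our $\psi$, its $\gamma$-factor therefore has absolute value one. Hence $|\gamma(0,{\rm Ad}\circ\phi_H,\psi)|=|\gamma(0,{\rm Ad}\circ\phi,\psi)|$.
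\end{proof}

\begin{eg}
Let $G$ be of type $E_8$ with $Q(\alpha^\vee)=1$, and identify $X$ with $Y$ by $B_Q$. Then $Y_{Q,n}=nY$ and $G_{Q,n}\simeq G$. Lift $\xi$ to $\lambda\in Y\otimes\Z_{(p)}$. We can take $v=n\lambda$, and $\mathcal F_\xi$ consists of the $b$ with $bv\equiv qv$ modulo $nY$. So
$$\mu=(q-1)n\lambda\ \bmod\ nY.$$

Now let $n=2$ and $q\equiv3\pmod 4$. Let $s$ be the involution with centralizer $H^\vee=\Spin_{16}/\langle z\rangle$, where $z$ lifts $-1\in{\rm SO}_{16}$. Then $\lambda=y_0/4$ with $y_0\in Y\setminus2Y$, and $\mu=y_0$ modulo $2Y$. Thus $\mu$ is the nontrivial character of $\langle z\rangle$. As $w=1$, Corollary \ref{C:GQn}(i) shows that $\RR(\ol G)_s$ is not equivalent to $\RR(G)_s$.

Write $\C^{16}=U\perp U'$, where each summand is the sum of the irreducible representations of $\SL_2(\C)$ of dimensions $5$ and $3$. Let $f\in\Spin(U)$ and $f'\in\Spin(U')$ lift $-1$, with $ff'=z$. They are commuting involutions. Define $\phi$ by this action of $\SL_2(\C)$, by $\tau\mapsto s$ and by ${\rm Fr}\mapsto f$.

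The group $\wt S_\phi$ consists of the elements of $\Spin_{16}$ which centralize $\SL_2(\C)$ and conjugate $f$ to $f$ or to $zf=f'$. Those fixing $f$ form the group $\langle-1,f,f'\rangle\simeq(\Z/2)^3$. An element exchanging $f$ and $f'$ is obtained by lifting the exchange of $U$ and $U'$, composed if necessary with $-1$ on the two summands of dimension $3$. So $\wt S_\phi$ has order $16$ and commutator subgroup $\langle z\rangle$.

Therefore $S_\phi$ is abelian of order $8$, while $\Irr_\mu(S_\phi)$ consists of two representations of dimension $2$. For the linear group $E_8$, the packet of $\phi$ has eight members, each of formal degree $\frac18|\gamma(0,{\rm Ad}\circ\phi,\psi)|$. For the double cover it has two members, each of twice that formal degree.
\end{eg}

\end{document}
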